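\documentclass[fontsize=11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{An entropy proof of the local limit theorems for the random walk
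  on the oriented percolation backbone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the quenched local limit theorem of
  Bethuelsen, Birkner, Depperschmidt and Schl\"uter for the directed
  random walk on the backbone of supercritical oriented percolation.
  An entropy inequality shows that the quenched law depends little on
  the starting point, and a variance estimate then allows us to replace
  the first half of the walk by an annealed walk. The proof is the same
  in every spatial dimension $d\ge1$ and gives a polynomial rate. It
  also shows that the environment seen from the particle has only one
  absolutely continuous invariant probability measure.
\end{abstract}

\section{Introduction}

The ancestral line of an individual in the stationary discrete-time
contact process is a random walk in a dynamic random environment which
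is not elliptic and has dependencies of unbounded range. Birkner,
\v{C}ern\'y, Depperschmidt and Gantert \cite{BCDG} proved central limit
theorems for this walk. Bethuelsen, Birkner, Depperschmidt and
Schl\"uter obtained a quenched \emph{local} limit theorem, first for
$d\ge3$ \cite{BBDS} and later for all $d\ge1$ \cite{BBDS2}. The purpose
of this paper is to give a much shorter proof of their theorem.

\subsection{The model and background}

Let $d\ge1$. We write $|x|$ for the sup-norm and
$B(x,\ell)=\{y\in\bZ^d:|y-x|\le\ell\}$. Under $\bP$ the sites of
$\bZ^d\times\bZ$ are open independently with probability $p$, and
$\omega\in\Omega=\{0,1\}^{\bZ^d\times\bZ}$ is the resulting
configuration. The \emph{successors} of $(x,n)$ are the sites $(y,n+1)$
with $|y-x|\le1$. An \emph{open path} is a sequence of open sites, each
a successor of the previous one, and $u\to v$ means that an open path
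leads from $u$ to $v$. The \emph{backbone} $\cC=\cC(\omega)$ consists
of the starting points of infinite open paths. We fix $p\in(p_c,1]$, so
that $\theta\coloneqq\bP((0,0)\in\cC)>0$.

Given $\omega$, the walk $(X_n,n)$ moves from a site of $\cC$ to a
uniformly chosen successor in $\cC$. From any other site it moves to a
uniformly chosen successor. Its quenched law when started at $(x,m)$ is
$P^{(x,m)}_\omega$. Unless stated otherwise the walk starts at $(0,0)$,
and $\bP$ also denotes the joint law of environment and walk. Put
\begin{align*}
  P_{m,n}(x,y)\coloneqq P_\omega^{(x,m)}(X_n=y),\qquad
  q_n(y)\coloneqq\bP(X_n=y)=\bE P_{0,n}(0,y).
\end{align*}
We regard $P_{m,n}$ as a stochastic matrix and write $P_{m,n}(x)$ for
its row $P_{m,n}(x,\cdot)$. This matrix is measurable with respect to
the $\sigma$-algebra $\cF_m$ generated by the sites at times $\ge m$.

We quote two facts about the model, both from \cite{BCDG}. Let
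$\bP_0\coloneqq\bP(\,\cdot\mid(0,0)\in\cC)$.
\begin{enumerate}[(F1)]
\item \emph{Finite clusters are short} \cite[Lemma~A.1]{BCDG}. There
  are $C,c>0$ such that for all $k\ge0$,
  \[
    \bP\bigl((0,0)\to\bZ^d\times\{k\},\ (0,0)\notin\cC\bigr)\le Ce^{-ck}.
  \]
\item \emph{A single walk regenerates} \cite[Lemma~2.5 and the proof of
  Theorem~1.1]{BCDG}. Under $\bP_0$ there are random times
  $0=T_0<T_1<\cdots$ such that $(X_{T_j},T_j)_{j\ge0}$ has i.i.d.\
  increments. The time $T_1$ has an exponential tail. Writing $\tau$
  for its mean, $X_{T_1}$ is centred with covariance $\kappa\tau I_d$
  for some $\kappa>0$. If $p<1$, then $(X_{T_1},T_1)$ takes each value
  in $B(0,1)\times\{1,2\}$ with positive probability.
\end{enumerate}
Apart from these we use only textbook results.

\subsection{Main results: local limit theorems and the invariant measure}

Let $\gamma_t$ be the centred normal law on $\bR^d$ with covariance
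$\kappa tI_d$, and let $g_t$ be its density. The following theorems
hold for all $d\ge1$ and $p\in(p_c,1]$, with an exponent
$\delta=\delta(d)>0$ and constants $C,c>0$ depending on $d$ and $p$.

\begin{thm}[Annealed local CLT]\label{thm:ann}
  For $n\ge1$ we have $\sum_{x\in\bZ^d}|q_n(x)-g_n(x)|\le Cn^{-\delta}$.
\end{thm}

In the quenched statement the annealed law is corrected by a function
of the environment around the endpoint. Define the shifts by
$\sigma_{(y,m)}\omega(x,n)=\omega(x+y,n+m)$, and let
$\fR f(\omega)=\sum_yP_{0,1}(0,y)f(\sigma_{(y,1)}\omega)$.

\begin{defn}
  A probability measure $Q$ on $\Omega$ is \emph{invariant} (for the
  point of view of the particle) if $\int\fR f\,dQ=\int f\,dQ$ for all
  bounded continuous $f$.
\end{defn}

\begin{thm}\label{thm:Q}
  There is exactly one invariant probability measure $Q\ll\bP$. For
  every cube $\Lambda\subset\bZ^d$ of side length $M$, its density
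  $\varphi=dQ/d\bP$ satisfies
  \begin{align}\label{eq:conc}
    \bP\Bigl(\Bigl|\frac1{|\Lambda|}\sum_{x\in\Lambda}
    \varphi(\sigma_{(x,0)}\omega)-1\Bigr|>M^{-\delta}\Bigr)
    \le CM^{-c\log M}.
  \end{align}
\end{thm}

\begin{thm}[Quenched local limit theorem]\label{thm:main}
  For $\bP$-almost every $\omega$,
  \begin{align*}
    \lim_{n\to\infty}n^{\delta}\sum_{x\in\bZ^d}
    \bigl|P_\omega^{(0,0)}(X_n=x)
    -\bP(X_n=x)\,\varphi(\sigma_{(x,n)}\omega)\bigr|=0.
  \end{align*}
\end{thm}

\begin{rem}[Comparison of statements]
  These theorems contain Theorems~1.1, 1.3 and~1.4 of \cite{BBDS} and
  their extensions in \cite{BBDS2}. There the limits are stated without
  a rate, \eqref{eq:conc} has a fixed $\varepsilon$ in place of
  $M^{-\delta}$, and uniqueness is asserted among the measures with
  that concentration property. Our proof also shows that the law of
  $\sigma_{(X_n,n)}\omega$ converges to $Q$ in total variation. This
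  convergence and unrestricted uniqueness were left open in the 2021
  preprint of \cite{BBDS}.
\end{rem}

\paragraph{Related literature}
The proof in \cite{BBDS} follows the strategy of Berger, Cohen and
Rosenthal \cite{BCR} for ballistic walks in i.i.d.\ environments. It
starts from Steiber's comparison of quenched and annealed probabilities
of mesoscopic boxes \cite{Ste}, which rests on counting the encounters
of two walks in one environment. It continues with an iteration down to
boxes of fixed size, a coupling construction of $Q$, and an iterated
coupling of two quenched walks. The paper \cite{BBDS2}, inspired by
Peretz \cite{Per}, keeps this scheme and supplies the encounter
estimates for $d=1,2$. We do not need encounter estimates, joint
regeneration times, pointwise annealed derivative estimates, or the
quenched CLT.

Several of our tools come from elsewhere. Bounding the gradient of a
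heat kernel by an entropy increment is the quantitative Avez argument
of Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY}. They assume a
stationary environment, which in our case is yet to be constructed; we
replace stationarity by a one-sided bound that follows from the local
construction of the walk in \cite[Section~2.1]{BCDG}. Martingales that
expose the environment appear in Bolthausen and Sznitman \cite{BS} and
in \cite{BCR,Ste,BBDS2}, and combining a variance inequality with
gradient bounds is a standard idea in stochastic homogenisation
\cite{GO}. The approximate densities $\varphi_n$ below are classical;
see \cite{BS,RS}. A finite-range truncation of the backbone is used in
\cite{BBDS}, and iterations over shrinking time intervals in
\cite{BCR,BBDS}. For a recent short proof of the analogous local limit
theorem for directed polymers, see Junk and Lacoin \cite{JL}.

\paragraph{Outlook and open questions}
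Our exponent $\delta$ is small and we have not tried to find the true
rate. We also do not address the question from \cite{BBDS} whether
$\varphi$ is almost surely positive on the event that the origin lies
on a doubly infinite open path.

\paragraph{Outline of the paper}
Section~\ref{sec:main} states four auxiliary results and derives the
theorems from them. The auxiliary results are proved afterwards.

\medskip\noindent\emph{Mixing} (Section~\ref{sec:entropy}): The
quenched entropy of $X_n$ is $O(\log n)$, so one step carries
information $O(\log n/n)$ about $X_n$. Hence moving the starting point
by $\ell$ changes the quenched law by about $\ell/\sqrt n$ in total
variation.

\medskip\noindent\emph{Quenched and annealed laws}
(Section~\ref{sec:var}): We expose the environment \emph{backwards} in
time. The influence of a site is then weighted by the annealed
probability of passing near it. In the forward exposure of
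\cite{Ste,BBDS2} the weight is the quenched probability, which is why
encounters of two walks arise there. We find that the two laws are at
transport distance $n^{1/2-\eta}$ for some $\eta>0$. By mixing, $n$
further steps erase a discrepancy of this size. This yields $\varphi$
and the local limit theorem in mean.

\medskip\noindent\emph{Concentration} (Section~\ref{sec:conc}): We
prove \eqref{eq:conc}. In Theorem~\ref{thm:main} it is needed only to
pass from convergence in mean to almost sure convergence.

\medskip\noindent\emph{A single walk} (Appendix~\ref{sec:app}): We
derive some routine consequences of (F1) and (F2).

\section{Proofs of the main results}\label{sec:main}

Estimates are stated in terms of a large integer $n$, the \emph{scale},
and we put
\[
  r=r(n)\coloneqq\lceil\log^4n\rceil,\qquad
  \eta\coloneqq\frac1{4d+4}.
\]
We write $a\lesssim b$ if $a\le C(\log n)^Cb$; in particular powers of
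$r$ are absorbed. A number is \emph{negligible} if it is at most
$Ce^{-c\log^2n}$, and an event is negligible if its probability is.
Negligibility is preserved by taking fixed positive powers and by
multiplying by powers of $n$.

The norm of $\ell^1(\bZ^d)$ is $\norm{\cdot}_1$; it does not increase
under right multiplication by a stochastic matrix. The Wasserstein
distance $W(\mu,\nu)$ is the least mean distance in a coupling of $\mu$
and $\nu$, or equivalently the supremum of $\int f\,d(\mu-\nu)$ over
$1$-Lipschitz $f$. It is jointly convex and does not increase when both
arguments are convolved with the same law. By Poisson summation,
$\sum_{x\in\bZ^d}g_t(x)=1+O(e^{-ct})$ for $t\ge1$.

\begin{lem}\label{lem:basic}\leavevmode
  \begin{enumerate}[(a)]
  \item The events $\{(X_r,r)\notin\cC\}$ and
    $\{|X_k|>r\sqrt k\text{ for some }k\le n\}$ are negligible.
  \item $W(\bP_0(X_n\in\cdot),\gamma_n)\le Cn^{1/3}$.
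  \item There is an integer $1\le\ell\le Cr^2$ with
    $\bP((0,0)\to(z,\ell))\ge cr^{-d-1}$ for all $|z|\le3r$.
  \end{enumerate}
\end{lem}

The main work is in the next two propositions.

\begin{prop}[Mixing]\label{prop:grad}
  For all $x,y\in\bZ^d$,
  \begin{align}\label{eq:grad}
    \bE\norm{P_{0,n}(x)-P_{0,n}(y)}_1^2\lesssim|x-y|^2/n.
  \end{align}
\end{prop}

Averaging over the environment gives
\begin{align}\label{eq:qgrad}
  \norm{q_n(\cdot-z)-q_n}_1\lesssim|z|\,n^{-1/2},\qquad
  \max_xq_n(x)\lesssim n^{-1/2},
\end{align}
where the second bound follows from the first by summing differences
along a coordinate ray.

\begin{prop}[Comparison]\label{prop:comp}
  We have
  \begin{align}
    \bE W(P_{0,n}(0),\gamma_n)&\lesssim n^{1/2-\eta},\label{eq:W}\\
    \bE\norm{P_{0,k+n}(0)-q_kP_{k,k+n}}_1&\lesssim n^{-\eta}
    \qquad\text{for }0\le k\le n.\label{eq:key}
  \end{align}
\end{prop}

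The density $\varphi$ will be the limit of
$\varphi_n\coloneqq\sum_xP_{-n,0}(x,0)$.

\begin{prop}[Concentration]\label{prop:conc}
  If $\varphi_n\to\varphi$ in $L^1(\bP)$, then \eqref{eq:conc} holds.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:ann}]
  Let $s=n^{1-\eta}$. By \eqref{eq:qgrad},
  $\norm{q_n-q_n*g_s}_1\lesssim\sqrt{s/n}$. The map
  $u\mapsto g_s(\cdot-u)$ from $\bR^d$ to $\ell^1(\bZ^d)$ is
  $Cs^{-1/2}$-Lipschitz, so \eqref{eq:W} and convexity give
  \[
    \norm{q_n*g_s-g_{n+s}}_1\le Cs^{-1/2}W(q_n,\gamma_n)
    \lesssim n^{-\eta/2}.
  \]
  Finally $\norm{g_{n+s}-g_n}_1\le Cs/n$. Therefore
  \begin{align}\label{eq:ann}
    \norm{q_n-g_n}_1\lesssim n^{-\eta/2},
  \end{align}
  which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
  If the law of a nonnegative random matrix $F$ is invariant under
  simultaneous translation of both indices, then
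  \begin{align}\label{eq:mtp}
    \bE\sum_xF(x,0)=\bE\sum_yF(0,y).
  \end{align}
  Let $Lf(\omega)=\sum_xf(\sigma_{(x,-1)}\omega)P_{-1,0}(x,0)$. By
  shift invariance, $\bE[f\,\fR h]=\bE[h\,Lf]$ for $f\in L^1(\bP)$ and
  bounded $h$. Thus $L$ is a positive, mean-preserving contraction of
  $L^1(\bP)$, and a probability density $f$ defines an invariant
  measure if and only if $Lf=f$. Moreover,
  \[
    L^nf=\sum_xf(\sigma_{(x,-n)}\omega)P_{-n,0}(x,0),\qquad
    L^n1=\varphi_n.
  \]

  \emph{Existence.} Since $\sum_xq_k(y-x)=1$,
  \[
    \varphi_{k+n}-\varphi_n=\sum_x\Bigl(P_{-k-n,0}(x,0)
    -\sum_yq_k(y-x)P_{-n,0}(y,0)\Bigr).
  \]
  By \eqref{eq:mtp} and \eqref{eq:key},
  $\bE|\varphi_{k+n}-\varphi_n|\lesssim n^{-\eta}$ for $k\le n$. Summing
  over the scales $2^in$ shows that $\varphi_n$ has a limit $\varphi$ in
  $L^1(\bP)$, with
  \begin{align}\label{eq:phirate}
    \bE|\varphi-\varphi_n|\lesssim n^{-\eta}.
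  \end{align}
  It satisfies $\varphi\ge0$, $\bE\varphi=1$ and $L\varphi=\varphi$.
  Proposition~\ref{prop:conc} gives \eqref{eq:conc}.

  \emph{Uniqueness.} For bounded $f$ and $z\in\bZ^d$, \eqref{eq:mtp}
  and \eqref{eq:grad} give
  \[
    \bE|L^n(f\circ\sigma_{(z,0)})-L^nf|
    \le\norm f_\infty\,\bE\norm{P_{0,n}(-z)-P_{0,n}(0)}_1\to0.
  \]
  The average of $f\circ\sigma_{(z,0)}$ over a large cube is close to
  $\bE f$ in $L^1(\bP)$, by the ergodic theorem. As $L$ is a
  contraction, $L^nf\to(\bE f)\varphi$ in $L^1(\bP)$, first for bounded
  $f$ and then for all integrable $f$. So every invariant probability
  density equals $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Put $\Phi_n(x)=\varphi(\sigma_{(x,n)}\omega)$ and
  $\cE_n=\norm{P_{0,n}(0)-g_n\Phi_n}_1$, where products of functions on
  $\bZ^d$ are pointwise.

  \emph{Step 1: convergence in mean.} We repeatedly replace the first
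  half of the remaining quenched steps by annealed ones. Let $n_0=n$,
  $n_{j+1}=\lceil n_j/2\rceil$, $\nu_0=\delta_0$ and
  $\nu_{j+1}=\nu_j*q_{n_j-n_{j+1}}$. The $\nu_j$ are deterministic, so
  \eqref{eq:key} and shift invariance give
  \[
    \bE\norm{\nu_jP_{n-n_j,n}-\nu_{j+1}P_{n-n_{j+1},n}}_1
    \lesssim n_{j+1}^{-\eta}.
  \]
  Stop at the first $j$ with $n_j\le n^{1/4}$, and set $k=n_j$ and
  $\nu=\nu_j$. Summing, we obtain
  \[
    \bE\norm{P_{0,n}(0)-\nu P_{n-k,n}}_1\lesssim n^{-\eta/4}.
  \]
  Next,
  \[
    \nu P_{n-k,n}(x)-\nu(x)\varphi_k(\sigma_{(x,n)}\omega)
    =\sum_y(\nu(y)-\nu(x))P_{n-k,n}(y,x).
  \]
  The expected $\ell^1$-norm of the right side is at most
  $\sum_zq_k(z)\norm{\nu(\cdot-z)-\nu}_1\lesssim k/\sqrt n$, by
  \eqref{eq:qgrad} and because $q_{\lfloor n/2\rfloor}$ is a
  convolution factor of $\nu$. With \eqref{eq:phirate} this gives
  $\bE\norm{P_{0,n}(0)-\nu\Phi_n}_1\lesssim n^{-\eta/4}$. Moving the
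  expectation inside the norm shows that
  $\norm{q_n-\nu}_1\lesssim n^{-\eta/4}$ as well. By \eqref{eq:ann} and
  $\bE\Phi_n(x)=1$ we conclude that
  \begin{align}\label{eq:mean}
    \bE\,\cE_n\le Cn^{-\eta/5}.
  \end{align}

  \emph{Step 2: almost sure convergence.} Let $K=10/\eta$, an integer,
  and $\delta\le1/(4K)$. By \eqref{eq:mean}, the expectations of
  $m^\delta\cE_m$ are summable along $m=j^K$, so $m^\delta\cE_m\to0$
  almost surely along this sequence. Given $n$, take $m=j^K\le
  n<(j+1)^K$; then $n-m\le Cn^{1-1/K}$. Since $L\varphi=\varphi$, we
  have $\Phi_n=\Phi_mP_{m,n}$. Comparing both $P_{0,n}(0)$ and
  $g_n\Phi_n$ with $(g_m\Phi_m)P_{m,n}$, we get
  $\norm{P_{0,n}(0)-q_n\Phi_n}_1\le\cE_m+R_n$, where
  \[
    R_n=\sum_{x,y}\Phi_m(x)P_{m,n}(x,y)|g_m(x)-g_n(y)|
    +\norm{(g_n-q_n)\Phi_n}_1.
  \]
  By the Borel--Cantelli lemma it suffices to show that
  $\norm{R_n}_{L^a(\bP)}\lesssim n^{-1/(2K)}$ for each fixed $a\ge1$,
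  with constants depending on $a$.

  By \eqref{eq:conc}, $\bP(\varphi>2M^d)\le CM^{-c\log M}$, so
  $\varphi$ has all moments. By Minkowski's inequality and
  \eqref{eq:ann}, the last term of $R_n$ therefore has $L^a$-norm
  $\lesssim n^{-\eta/2}$. Put $\ell=r\sqrt{n-m}$, which is $o(\sqrt n)$.
  In the same way, the terms of the double sum with $|y-x|\le\ell$
  contribute at most
  \[
    \norm\varphi_{L^a}\sum_x\max_{y\in B(x,\ell)}|g_m(x)-g_n(y)|
    \le C\ell/\sqrt n\lesssim n^{-1/(2K)},
  \]
  by the mean value theorem. The other terms sum to at most
  $\sum_x\Phi_m(x)\pi(x)h(x)$, where
  \[
    \pi(x)=P^{(x,m)}_\omega(|X_n-x|>\ell),\qquad
    h(x)=g_m(x)+\max_{y\in B(x,n)}g_n(y).
  \]
  Here $\norm h_1\le Cn^d$, and $\norm{\pi(x)}_{L^{2a}}$ is negligible
  by Lemma~\ref{lem:basic}(a). By the Cauchy--Schwarz inequality, the
  $L^a$-norm of these terms is negligible.
\end{proof}

\section{Mixing from entropy: proof of Proposition~\ref{prop:grad}}
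\label{sec:entropy}

As in \cite{BCDG}, attach to every site a uniformly random ordering of
its successors, independently over sites and of $\omega$. We realise
the walk by moving from a site of $\cC$ to its first successor in
$\cC$, and from any other site to its first successor. Let $\omega^k$
be the configuration obtained from $\omega$ by opening all sites at
times $\ge k$. The following lemma is our substitute for stationarity.

\begin{lem}\label{lem:minor}
  Let $f\ge0$ be $\cF_0$-measurable and zero on $\{(0,0)\notin\cC\}$.
  Then $\bE f(\sigma_{(X_k,k)}\omega)\ge\theta\,\bE f$ for all $k\ge0$.
\end{lem}

\begin{proof}
  Let $Y$ be the walk in $\omega^k$ built from the same orderings, and
  let $A=\{(0,0)\in\cC(\omega^k)\}$. The pair $(Y_k,\one_A)$ is
  independent of $\cF_k$, and $\bP(A)\ge\theta$. Suppose that $A$
  occurs and $(Y_k,k)\in\cC$. Then $(Y_j,j)_{j\le k}$ is an open path
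  in $\omega$ ending in $\cC$, so it lies in $\cC$. Each of its steps
  goes to the first successor in $\cC(\omega^k)\supset\cC$, which is
  therefore also the first successor in $\cC$. Hence $X_k=Y_k$, and
  \[
    \bE f(\sigma_{(X_k,k)}\omega)
    \ge\bE\bigl[\one_Af(\sigma_{(Y_k,k)}\omega)\bigr]
    =\bP(A)\,\bE f.\qedhere
  \]
\end{proof}

We measure the change of the quenched law along the edges of $\cC$ by
\[
  e_n\coloneqq\sum_{|y|\le1}\one_{\{(0,0),(y,1)\in\cC\}}
  \norm{P_{0,n}(0)-P_{1,n}(y)}_1^2,\qquad n\ge1.
\]
This is nonincreasing in $n$, since $P_{n,n+1}$ is a contraction.

\begin{lem}\label{lem:edge}
  For $n\ge1$ we have $\bE e_n\le Cn^{-1}\log(2n+1)$.
\end{lem}

\begin{proof}
  Let $H$ denote Shannon entropy and $D$ relative entropy. For a
  mixture $\mu=\sum_y\pi_y\mu_y$ of finitely supported laws, Pinsker's
  inequality gives
  \[
    H(\mu)-\sum_y\pi_yH(\mu_y)=\sum_y\pi_yD(\mu_y\,\Vert\,\mu)
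    \ge\frac12\sum_y\pi_y\norm{\mu_y-\mu}_1^2.
  \]
  Apply this to $P_{k,n}(X_k)=\sum_yP_{k,k+1}(X_k,y)P_{k+1,n}(y)$. Each
  edge of $\cC$ has transition probability at least $3^{-d}$, so for
  $0\le k<n$ Lemma~\ref{lem:minor} yields
  \[
    \bE H(P_{k,n}(X_k))-\bE H(P_{k+1,n}(X_{k+1}))
    \ge\frac{\bE e_{n-k}(\sigma_{(X_k,k)}\omega)}{2\cdot3^d}
    \ge\frac{\theta\,\bE e_n}{2\cdot3^d}.
  \]
  Sum over $k$ and use $H(P_{0,n}(0))\le d\log(2n+1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grad}]
  We first compare two nearby sites of $\cC$ by joining them through
  the past. Let $m=n-r$, $|z|\le3r$ and
  \[
    U=\one_{\{(0,0),(z,0)\in\cC\}}\norm{P_{0,m}(0)-P_{0,m}(z)}_1^2.
  \]
  Take $\ell$ from Lemma~\ref{lem:basic}(c). Let $A$ be the event that
  there are paths from $(0,-\ell)$ to $(0,0)$ and to $(z,0)$ whose
  sites at negative times are open. By the Harris--FKG inequality,
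  $\bP(A)\ge cr^{-2d-2}$. If $A$ occurs and $U>0$, both paths lie in
  $\cC$. The triangle inequality along their $2\ell$ edges and the
  monotonicity of $(e_m)$ then give
  \[
    \one_AU\le(2\ell)^2\sum_{j=1}^{\ell}\sum_{|x|\le\ell}
    e_m(\sigma_{(x,-j)}\omega).
  \]
  Now $U$ is $\cF_0$-measurable and hence independent of $A$. Taking
  expectations and dividing by $\bP(A)$, we obtain $\bE U\lesssim1/n$
  from Lemma~\ref{lem:edge}.

  Next let $|x-y|=1$. By convexity,
  \[
    \norm{P_{0,n}(x)-P_{0,n}(y)}_1^2\le\sum_{x',y'}
    P_{0,r}(x,x')P_{0,r}(y,y')\norm{P_{r,n}(x')-P_{r,n}(y')}_1^2,
  \]
  where $x'\in B(x,r)$ and $y'\in B(y,r)$. The terms in which $(x',r)$
  or $(y',r)$ is outside $\cC$ have negligible total expectation, by
  Lemma~\ref{lem:basic}(a). Each remaining term is bounded by a shift
  of one of the variables $U$, and there are at most $(2r+1)^{2d}$
  terms. This proves \eqref{eq:grad} for neighbours. The triangle
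  inequality in $L^2(\bP)$ gives the general case.
\end{proof}

\section{Quenched and annealed laws: proof of
  Proposition~\ref{prop:comp}}\label{sec:var}

We use a walk which looks only $r$ steps ahead. Define
$\hP_{k,k+1}(\omega)\coloneqq P_{k,k+1}(\omega^{k+r})$, let $\hP_{j,k}$
be the products of these matrices, and let $\hat q_k=\bE\hP_{0,k}(0)$.
The row $\hP_{k,k+1}(x)$ depends only on the sites in
$B(x,r)\times[k,k+r)$. By (F1) it differs from $P_{k,k+1}(x)$ with
probability at most $Ce^{-cr}$. So in any given region of size
polynomial in $n$, the two kernels agree outside a negligible event. In
particular, \eqref{eq:grad} and \eqref{eq:qgrad} imply, for
$0\le k\le n$,
\begin{align}\label{eq:hat}
  \bE\norm{\hP_{0,k}(x)-\hP_{0,k}(y)}_1^2\lesssim\frac{|x-y|^2}{k+1},
  \qquad\max_x\hat q_k(x)\lesssim\frac1{\sqrt{k+1}}.
\end{align}

\begin{lem}\label{lem:var}
  Uniformly in $A\subset\bZ^d$ we have
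  $\Var P_{0,n}(0,A)\lesssim n^{-1/2}$.
\end{lem}

\begin{proof}
  It suffices to treat $F=\hP_{0,n}(0,A)$, a function of finitely many
  sites $v=(z,k)$ with $0\le k<n+r$. Let $\nabla_vF$ be the value of
  $F$ with $v$ open minus its value with $v$ closed. Reveal the sites
  one at a time in order of decreasing time coordinate. The increment
  of the Doob martingale of $F$ at $v$ is $\omega(v)-p$ times the
  conditional mean of $\nabla_vF$ given the sites already revealed.
  Those sites lie at times $\ge k$, so Jensen's inequality gives
  \begin{align}\label{eq:ES}
    \Var F\le\sum_{v=(z,k)}
    \bE\Bigl[\bE\bigl[\,|\nabla_vF|\bigm|\cF_k\bigr]^2\Bigr].
  \end{align}
  Fix $v=(z,k)$, put $a=\max(k-r,0)$ and $b=\min(k+1,n)$, and write
  $\hP_{0,n}=\hP_{0,a}\hP_{a,b}\hP_{b,n}$. Only the middle factor
  depends on $\omega(v)$, and only in the rows $x\in B(z,2r)$. For
  either value of $\omega(v)$ these rows are probability measures on
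  $B(z,3r+1)$. Hence
  \[
    |\nabla_vF|\le\hP_{0,a}(0,B(z,2r))\,O_v,\qquad
    O_v\coloneqq\max_{y,y'\in B(z,3r+1)}
    \norm{\hP_{b,n}(y)-\hP_{b,n}(y')}_1.
  \]
  The first factor is independent of $\cF_k$, while $O_v$ is
  $\cF_k$-measurable. So the term of $v$ in \eqref{eq:ES} is at most
  $\hat q_a(B(z,2r))^2\,\bE O_v^2$. By \eqref{eq:hat}, bounding the
  maximum in $O_v^2$ by a sum,
  \[
    \bE O_v^2\lesssim\frac1{n-b+1},\qquad
    \sum_z\hat q_a(B(z,2r))^2\le(4r+1)^{2d}\max_x\hat q_a(x)
    \lesssim\frac1{\sqrt{a+1}}.
  \]
  Thus $\Var F\lesssim\sum_{k=0}^{n+r}(a+1)^{-1/2}(n-b+1)^{-1}$. Each
  of the ranges $k\le n/2$ and $k>n/2$ contributes
  $\lesssim n^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}, \eqref{eq:W}]
  Let $\mu=P_{0,n}(0)$. Partition $B=B(0,r\sqrt n)$ into
  $\lesssim n^{d\eta}$ boxes $\Delta$ of diameter at most
  $n^{1/2-\eta}$. Replacing a $1$-Lipschitz function that vanishes at
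  $0$ by one of its values on each box, we find
  \[
    W(\mu,q_n)\le2n^{1/2-\eta}
    +r\sqrt n\sum_\Delta|\mu(\Delta)-q_n(\Delta)|
    +n\,(\mu+q_n)(\bZ^d\setminus B).
  \]
  The last term has negligible mean by Lemma~\ref{lem:basic}(a). By
  Lemma~\ref{lem:var}, the sum over $\Delta$ has mean
  $\lesssim n^{d\eta-1/4}=n^{-\eta}$. Therefore
  \begin{align}\label{eq:Wq}
    \bE W(P_{0,n}(0),q_n)\lesssim n^{1/2-\eta}.
  \end{align}
  By convexity,
  $W(\bP_0(X_n\in\cdot),q_n)\le\theta^{-1}\bE W(\mu,q_n)$. Now
  \eqref{eq:W} follows from Lemma~\ref{lem:basic}(b) and the triangle
  inequality, as $1/3<1/2-\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}, \eqref{eq:key}]
  Put $G=P_{k,k+n}$, $a=\max(k-r,0)$ and $\mu=\hP_{0,a}(0)$, so that
  $\mu$ is independent of $G$. Outside a negligible event,
  $P_{0,k}(0)=\mu\hP_{a,k}$, and $\hP_{a,k}$ moves mass by at most $r$.
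  Hence, up to a negligible error,
  \[
    \bE\norm{P_{0,k}(0)G-\mu G}_1\le\sum_x\hat q_a(x)\sum_{y\in B(x,r)}
    \bE\norm{G(y)-G(x)}_1\lesssim n^{-1/2}.
  \]
  For the same reason, and by \eqref{eq:Wq} at time $k$, we have
  $\bE W(\mu,q_k)\lesssim n^{1/2-\eta}$. Choose an optimal coupling
  $\pi$ of $\mu$ and $q_k$ as a function of $\mu$, which takes finitely
  many values. Then $\pi$ is independent of $G$, and \eqref{eq:grad}
  gives
  \[
    \bE\norm{\mu G-q_kG}_1\le\sum_{x,y}\bE\pi(x,y)\;\bE\norm{G(x)-G(y)}_1
    \lesssim n^{-1/2}\,\bE W(\mu,q_k)\lesssim n^{-\eta}.\qedhere
  \]
\end{proof}

\section{Concentration: proof of Proposition~\ref{prop:conc}}
\label{sec:conc}

Cutting time into blocks turns \eqref{eq:W} into a bound that holds
with very high probability. Let $\beta=\eta/7$.

\begin{lem}\label{lem:boost}
  If $n$ is a power of two, the event
  $\{W(P_{0,n}(0),\gamma_n)>n^{1/2-\beta}\}$ is negligible.
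\end{lem}

\begin{proof}
  We may replace $P$ by $\hP$. Let $\hX$ be the corresponding walk and
  $E_\omega$ its quenched expectation. Write $n=ms$, where $m$ is the
  largest power of two not exceeding $n^{\eta/3}$, and put
  $w_i(x)=W(\hP_{is,(i+1)s}(x),\delta_x*\gamma_s)$. Comparing
  $\hP_{0,(i+1)s}(0)$ with $\hP_{0,is}(0)*\gamma_s$ for each $i$ gives
  \[
    W(\hP_{0,n}(0),\gamma_n)\le E_\omega\sum_{i<m}w_i(\hX_{is}).
  \]
  Let $b=2r\sqrt s$. By Lemma~\ref{lem:basic}(a) and Markov's
  inequality, outside a negligible event $w_i(x)\le b$ for all $i<m$
  and $|x|\le n$. The right side then equals $bV$, where
  \[
    V=E_\omega\sum_{i<m}Z_i,\qquad
    Z_i=\min\bigl(1,w_i(\hX_{is})/b\bigr).
  \]
  Let $\cG_0$ be trivial, and for $i\ge1$ let $\cG_i$ be generated by
  the sites at times $<is$ and by $\hX_0,\dots,\hX_{is-r}$. Then
  $\cG_i$ is independent of $\cF_{is}$, and $Z_i$ is
  $\cG_{i+2}$-measurable because $s\ge r$. Given $\cG_i$, there are at
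  most $(2r+1)^d$ possible values of $\hX_{is}$. So \eqref{eq:W} gives
  \[
    \bE[Z_i\mid\cG_i]\le(2r+1)^d\,\bE w_i(0)/b
    \lesssim s^{-\eta}\le n^{-\eta/2}.
  \]
  Thus $\bE[Z_i\mid\cG_i]\le1/m$ for large $n$. Since $e^z\le1+2z$ on
  $[0,1]$, successive conditioning yields
  $\bE\exp(\sum_{i\text{ even}}Z_i)\le e^2$, and likewise for odd $i$.
  By the Jensen and Cauchy--Schwarz inequalities,
  $\bE e^{V/2}\le e^2$. Hence $\{V>r\}$ is negligible. Finally,
  $br\lesssim n^{1/2-\eta/6}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
  \emph{Step 1: Gaussian averages.} Let $t\le N$ be large powers of
  two. In this proof the scale is $t$, so $r=r(t)$, and all bounds are
  uniform in $N$. Put
  \[
    u_t(x)=\sum_yP_{-N,-t}(y,x),\qquad
    D_t=\max_{|z|\le t}\Bigl|\sum_xu_t(x)g_t(x-z)-1\Bigr|.
  \]
  Then $\bE u_t(x)=1$, and $D_N\le Ce^{-cN}$ because $u_N\equiv1$. As
  $g_t\ge ct^{-d/2}$ on $B(0,\sqrt t)$,
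  \begin{align}\label{eq:mass}
    \sum_{x\in B(z,\sqrt t)}u_t(x)\le Ct^{d/2}(1+D_t)
    \qquad\text{for }|z|\le t.
  \end{align}
  We claim that for $t<N$, outside a negligible event,
  \begin{align}\label{eq:rec}
    1+D_t\le(1+t^{-\beta/2})(1+D_{2t}).
  \end{align}
  Let $G=P_{-2t,-t}$ and $|z|\le t$. Since $u_t=u_{2t}G$,
  \begin{align}\label{eq:diff}
    \sum_xu_t(x)g_t(x-z)-\sum_xu_{2t}(x)g_{2t}(x-z)
    =\sum_xu_{2t}(x)\rho_z(x),
  \end{align}
  where $\rho_z(x)=\sum_yG(x,y)g_t(y-z)-g_{2t}(x-z)$. By
  Lemmas~\ref{lem:boost} and~\ref{lem:basic}(a) and Markov's
  inequality, there is a negligible number $\varepsilon_t$ such that,
  outside a negligible event,
  \[
    W(G(x),\delta_x*\gamma_t)\le t^{1/2-\beta}\quad\text{and}\quad
    G(x,B(x,r\sqrt t))\ge1-\varepsilon_t\qquad\text{for all }|x|\le3t.
  \]
  Assume that these bounds hold.

  If $x\in B(z,2r\sqrt t)$, then $|\rho_z(x)|\le Ct^{-d/2-\beta}$,
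  because $g_t$ is $Ct^{-(d+1)/2}$-Lipschitz and
  $g_t*\gamma_t=g_{2t}$. These $x$ are covered by $Cr^d$ balls of
  radius $\sqrt t$ with centres in $B(0,2t)$. By \eqref{eq:mass} for
  $2t$, they contribute at most $Cr^dt^{-\beta}(1+D_{2t})$ to
  \eqref{eq:diff}, in absolute value.

  For any other $x$, the row $G(x)$ gives mass at most
  $\varepsilon_t\one_{\{|x|\le3t\}}$ to the complement of
  $B(x,|x-z|/2)$; when $|x|>3t$ this is because the walk moves by at
  most $t$. So
  \[
    |\rho_z(x)|\le C\varepsilon_t\one_{\{|x|\le3t\}}+Ce^{-c|x-z|^2/t}.
  \]
  This bound is deterministic, and its sum over
  $x\notin B(z,2r\sqrt t)$ is negligible. Since $\bE u_{2t}(x)=1$,
  Markov's inequality shows that, outside a negligible event, these $x$
  contribute at most $1/t$ for every $|z|\le t$. This proves
  \eqref{eq:rec}.

  Apply \eqref{eq:rec} at $t,2t,\dots,N/2$. The exceptional
  probabilities have a negligible sum, so $D_t\le Ct^{-\beta/2}$
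  outside a negligible event. Let $N\to\infty$ and shift time by $t$.
  With $\Phi_0(x)=\varphi(\sigma_{(x,0)}\omega)$ we obtain, outside a
  negligible event,
  \begin{align}\label{eq:gauss}
    \max_{|z|\le t}\Bigl|\sum_x\Phi_0(x)g_t(x-z)-1\Bigr|
    \le Ct^{-\beta/2}.
  \end{align}

  \emph{Step 2: cubes.} We may assume that $M$ is large and
  $\Lambda\subset B(0,M/2)$. Choose $t\in[M,2M)$ and let
  $h=\sum_{z\in\Lambda}g_t(\cdot-z)$. On the event \eqref{eq:gauss},
  \[
    \sum_x\Phi_0(x)h(x)=|\Lambda|\bigl(1+O(M^{-\beta/2})\bigr).
  \]
  It remains to replace $h$ by $\one_\Lambda$. Let $S$ be the set of
  sites within distance $r\sqrt t$ of both $\Lambda$ and its
  complement. It is covered by $\lesssim t^{(d-1)/2}$ balls of radius
  $\sqrt t$ with centres in $B(0,t)$. As in \eqref{eq:mass}, and since
  $h\le C$, the bound \eqref{eq:gauss} implies
  $\sum_{x\in S}\Phi_0(x)|h(x)-\one_\Lambda(x)|\lesssim M^{d-1/2}$. The
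  sum of $|h-\one_\Lambda|$ outside $S$ is negligible, so by Markov's
  inequality those sites contribute at most $1$ outside a negligible
  event. This proves \eqref{eq:conc} for every $\delta<\beta/2$.
\end{proof}

\appendix

\section{Estimates for a single walk: proof of Lemma~\ref{lem:basic}}
\label{sec:app}

\begin{proof}[Proof of (a)]
  In the construction of Section~\ref{sec:entropy}, let $S$ be the path
  from the origin that always takes the first successor. It is
  independent of $\omega$, and $X$ follows it until it enters $\cC$.
  Let $l=\lfloor\sqrt r\rfloor$. Given $S$, the events
  \[
    \bigl\{(S_{il},il)\to\bZ^d\times\{(i+1)l-1\}\bigr\},\qquad0\le i<l,
  \]
  depend on disjoint time intervals and each has probability at least
  $\theta$. Together with (F1) this gives
  $\bP((X_r,r)\notin\cC)\le(1-\theta)^l+Cle^{-cl}$, which is
  negligible.

  By (F2) and Bernstein's inequality, outside a $\bP_0$-negligible
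  event,
  \begin{align}\label{eq:bern}
    |X_{T_j}-X_{T_i}|+|T_j-T_i-(j-i)\tau|\le\tfrac r8\sqrt{j-i}
    \qquad\text{for }0\le i<j\le n+1.
  \end{align}
  Let $J(k)\le k$ be the last $j$ with $T_j\le k$. On the event
  \eqref{eq:bern}, for $1\le k\le n$, we have
  $|X_k-X_{T_{J(k)}}|\le k-T_{J(k)}\le r/4$ and hence
  $|X_k|\le r\sqrt k/2$. Apply this to the walks started from the at
  most $(2r+1)^d$ sites of $\cC\cap(B(0,r)\times\{r\})$. By a union
  bound and the quenched Markov property, outside a $\bP$-negligible
  event $|X_k|\le r+r\sqrt k/2\le r\sqrt k$ for $r<k\le n$. For
  $k\le r$ the bound follows from $|X_k|\le k$.
\end{proof}

\begin{proof}[Proof of (b)]
  Let $m=\lfloor n/\tau\rfloor$. On the event \eqref{eq:bern} we have
  $|J(n)-m|\lesssim\sqrt n$ and therefore
  $|X_n-X_{T_m}|\lesssim n^{1/4}$. On its complement use
  $|X_n-X_{T_m}|\le n+T_m$ and the Cauchy--Schwarz inequality. Thus the
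  $\bP_0$-laws of $X_n$ and $X_{T_m}$ are at $W$-distance
  $\lesssim n^{1/4}$.

  For the i.i.d.\ sum $X_{T_m}$ we use Lindeberg's argument. If $f$ is
  $1$-Lipschitz, then $f*g_{h^2}$ is within $Ch$ of $f$ and has third
  derivatives bounded by $Ch^{-2}$. Replacing the $m$ summands one by
  one by Gaussian vectors with the same mean and covariance gives
  \[
    W(\bP_0(X_{T_m}\in\cdot),\gamma_{m\tau})\le C(h+mh^{-2}).
  \]
  Take $h=m^{1/3}$ and note that $W(\gamma_{m\tau},\gamma_n)\le C$.
\end{proof}

\begin{proof}[Proof of (c)]
  If $p=1$, take $\ell=3r$. If $p<1$, then by (F2) the law of
  $(X_{T_1},T_1)$ is square integrable and is not carried by a coset of
  a proper subgroup of $\bZ^{d+1}$. The classical local limit theorem
  for such i.i.d.\ sums states that
  \[
    m^{(d+1)/2}\,\bP_0\bigl((X_{T_m},T_m)=(z,\ell)\bigr)
    =\psi\bigl((z,\ell-m\tau)/\sqrt m\bigr)+o(1)
  \]
  as $m\to\infty$, uniformly in $(z,\ell)$, where $\psi$ is a
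  nondegenerate Gaussian density. For $m=r^2$,
  $\ell=\lfloor m\tau\rfloor$ and $|z|\le3r$ the right side is bounded
  away from zero. Under $\bP_0$ the walk follows an open path, so
  $\bP((0,0)\to(z,\ell))\ge c\,\theta\,r^{-d-1}$.
\end{proof}

\end{document}
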